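\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gp}[2]{\langle #1,#2\rangle}

\title{Few-relator groups and hyperbolic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose an $n$-relator group acts on a hyperbolic space with minimal displacement large in terms of $n$. We show that it has an aspherical presentation with at most $n$ relators, which answers a question of Avramidi and Delzant. If the presentation is finite, we show that the group is word hyperbolic and its Magnus subgroups are quasiconvex. It is enough to assume that the relation module has $n$ generators over a single field. The proofs rest on standard bases for modules over the group algebra, which control supports exactly and satisfy a linear isoperimetric inequality.
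\end{abstract}

\section{Introduction}

Write a group as $G=F/N$, with $F$ free on a set $S$. The abelianization $N^{ab}$ is a $\Z[G]$-module, the \emph{relation module}, and it is the first homology of the Cayley graph. An old problem is to decide how much of the presentation can be recovered from this module. For one relator, algebra and topology match perfectly.

\begin{theorem}[Lyndon \cite{lyndon}]
If $1\ne w\in F$ is not a proper power, then the relation module of $\langle S\mid w\rangle$ is free of rank one, and the presentation complex is aspherical.
\end{theorem}

Three classical problems ask for such a match in general. Does a group of cohomological dimension two have a two-dimensional classifying space (Eilenberg--Ganea \cite{eg})? Does $N$ need more normal generators than $N^{ab}$ needs module generators (the relation gap)? Is a finite complex that is homologically two-dimensional homotopy equivalent to a finite $2$-complex (Wall's D(2) problem \cite{wall})? Examples showing that the match fails were announced for all three in 2026 \cite{oaieg,bbmn,oaid2}. Those of \cite{bbmn} have just two relators.

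On the side of modules, Avramidi and Delzant showed that negative curvature restores order. The \emph{minimal displacement} of an isometric action on $X$ is the infimum $\rho$ of $d(x,gx)$ over $x\in X$ and $g\neq 1$. Their hypothesis is

\medskip
\noindent $(\mathcal H_n)$:\quad \emph{$G$ acts on a geodesic $1$-hyperbolic space $X$ with $\rho>100\log_2((n+1)!)$.}
\medskip

\begin{theorem}[{\cite[Theorems 8, 33 and 36]{ad}}]\label{adtheorem}
Under $\mathcal H_n$, a submodule with $n$ generators of a free $\K[G]$-module is free for every field $\K$, and so is a projective $\Z[G]$-module with $n$ generators. If $G$ has a presentation with $n$ relators, then its cohomological dimension is at most two.
\end{theorem}

They ask whether the geometric dimension is then at most two as well \cite[Question 41]{ad}. We prove that it is, and that the group inherits the negative curvature of $X$.

\begin{theorem}\label{main}
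Let $G=F/N$ satisfy $\mathcal H_n$. Suppose that for some field $\K$, the least number of generators of the $\K[G]$-module $\K\otimes N^{ab}$ is $m\le n$.
\begin{enumerate}
\item[1.] There are words $w_1,\dots,w_m$ such that $\langle S\mid w_1,\dots,w_m\rangle$ is a presentation of $G$ whose $2$-complex is aspherical.
\item[2.] If $S$ is finite, then $G$ is word hyperbolic.
\item[3.] For every $T\subset S$, the Magnus subgroup $\langle T\rangle\le G$ has an aspherical presentation on $T$ with at most $m$ relators. If $S$ is finite, this subgroup is quasiconvex in $G$.
\end{enumerate}
\end{theorem}

There is no bound on the number of generators or on the length of the relators. The space $X$ need not be proper, and the orbits of $G$ need not be quasiconvex. They are not, for instance, when $G$ is the fiber group of a closed fibered hyperbolic $3$-manifold.

\begin{remark}
The displacement has to grow with $n$. Closed hyperbolic $3$-manifolds have covers of arbitrarily large injectivity radius, and their groups have dimension three. Brady \cite{brady} found a finitely presented non-hyperbolic subgroup of a cubulated hyperbolic group. The ambient group is residually finite \cite{agol}, so Brady's subgroup has finite index subgroups satisfying $\mathcal H_n$ for any given $n$.
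\end{remark}

The closest earlier results concern one relator or few generators. Linton proved that a right orderable group with cyclic relation module is a one-relator group \cite{lifting}. He also proved that one-relator groups with negative immersions are hyperbolic \cite{hierarchies}, and that Magnus subgroups of hyperbolic one-relator groups are quasiconvex \cite{magnus}. Hyperbolicity of all finitely generated one-relator groups without Baumslag--Solitar subgroups has been announced in \cite{oaigersten}. One-relator theory relies on orderings and on the Magnus hierarchy, and we have neither at our disposal. That groups with few \emph{generators} and large displacement are free was stated by Gromov \cite{gromov} and proved in \cite{arzhantseva,kw}.

\subsection*{Applications}
A presentation with $n$ relators has a relation module with $n$ generators, so Theorem \ref{main} gives the following answer to the question of \cite{ad}.

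\begin{corollary}\label{egcor}
An $n$-relator group satisfying $\mathcal H_n$ has geometric dimension at most two. If it is finitely generated, it is word hyperbolic.
\end{corollary}

Theorem \ref{main}.1 also says that these presentations have no relation gap, even when generators of the module are counted over a field. In particular, a finitely generated group satisfying its hypotheses is finitely presented. A finitely generated relation module does not imply this in general \cite{bb}.

Next we solve the D(2) problem for complexes with few $2$-cells, and describe their homotopy types. For $2$-complexes, this is \cite[Theorem 7]{ad} without the assumption, made there, that an aspherical $2$-complex exists.

\begin{theorem}\label{d2}
Let $W$ be a finite connected complex of dimension at most three, with at most $n$ cells of dimension two, whose fundamental group $G$ satisfies $\mathcal H_n$. If $H^3(W;V)=0$ for every $\Z[G]$-module $V$, then
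$$W\simeq Y\vee S^2\vee\dots\vee S^2$$
for a finite aspherical $2$-complex $Y$.
\end{theorem}

\begin{example}
Take a complete manifold of any dimension, with curvature at most $-1$ and injectivity radius greater than $50\log_2((n+1)!)$. If it has a handle decomposition with at most $n$ handles of index two, then it is homotopy equivalent to a $2$-complex, and its fundamental group is hyperbolic whenever it is finitely generated.

Curve graphs are uniformly hyperbolic \cite{hpw}. So there is an absolute constant $c$ with the following property. A finitely generated $n$-relator subgroup of a mapping class group is word hyperbolic if all its non-trivial elements have translation length greater than $c\log_2((n+1)!)$ on the curve graph.
\end{example}

\subsection*{Standard bases}
Theorem \ref{adtheorem} comes from a euclidean algorithm, which extends the algorithms of Cohn \cite{cohn} and Hog-Angeloni \cite{ha} for free groups. It produces a basis whose leading terms are independent up to a bounded error. To pass from cycles to loops we need more. Attaching discs along a basis of cycles only produces an acyclic complex, and its fundamental group may be a non-trivial perfect group. To contract loops, we need to remove the farthest edge of a loop without creating a farther one, and here no error can be allowed.

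\begin{notation}
Let $E$ be a free $G$-set with an equivariant map to $X$. We call its elements \emph{edges}, and measure distances to edges through their images in $X$. Elements of the free module $\K[E]$ are \emph{chains}. A chain is supported in a subset of $X$ if all edges of its support are mapped to that subset. Given a point $o\in X$, write $|x|=d(o,x)$. A set $A\subset E$ is \emph{round}, with center $o$ and level $t\in\mathbb R$, if
$$\{e: |e|<t\}\subset A\subset\{e:|e|\le t+1\}.$$
\end{notation}

\begin{theorem}\label{introbasis}
Assume $\mathcal H_n$, and let $M\subset\K[E]$ be a submodule with $n$ generators. There are a basis of $M$ with $m\le n$ elements, at most $m$ orbits of balls in $X$, and a constant $C$, with the following properties.
\begin{enumerate}
\item[1.] An element of $M$ supported in a round set $A$ is a sum of elements of $M$, each of which is supported both in $A$ and in one of these balls.
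\item[2.] An element of $M$ supported on a path of length $\ell$ in $X$ is a $\K$-linear combination of at most $C(\ell+1)$ translates of basis elements.
\end{enumerate}
\end{theorem}

We obtain the balls by gathering the generators into \emph{blocks}, so that different blocks overlap only a little. When $M$ is the cycle space of a graph, we then discard the basis and choose new loops inside each block, by a spanning tree procedure. Part 1 shows that these loops contract everything, and part 2 leads to hyperbolicity.

The existence of a basis is due to \cite{ad}, though our argument reproves it. We take from that paper the idea of measuring elements by the diameter of their support, and of following overlaps of supports far from a base point. The distinction between large and small balls in Lemma \ref{string} adapts its extremal graphs. Leading terms are used as in the theory of Gr\"obner bases.

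\section{Hyperbolic preliminaries}

Let $\gp xy=\frac12(|x|+|y|-d(x,y))$ be the Gromov product at $o$. Thinness of triangles is used only through the inequality
\begin{equation}\label{hyp}
\gp xz\ge\min\{\gp xy,\gp yz\}-1,
\end{equation}
valid for every $o$, and its equivalent four-point form (see \cite{bh})
$$d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+2.$$

\subsubsection*{Constants}
Put
$$\kappa=1+\lceil\log_2(2n+1)\rceil,\qquad\Delta=\kappa+13,\qquad\Lambda=n(\Delta+2).$$
Then $\kappa\ge3$, $\Delta\ge16$, $\Lambda\ge18$ and $\Lambda\ge4\kappa+2$. All we need about the displacement is
$$\rho\ge5\Lambda .$$
This follows from $\mathcal H_n$. For $n=1,2$ we have $5\Lambda=90,190$. For $n\ge3$, use $5\Lambda\le5n(18+\log_2(n+1))$ and $\log_2((n+1)!)\ge\frac12(n+1)\log_2(n+1)$.

\subsubsection*{Sequences of points}
The first part of the next lemma is Gromov's, and the second is a form of Frink's lemma \cite{frink}.

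\begin{lemma}\label{sequences}
Let $x_0,\dots,x_k\in X$, with $k\ge1$.
\begin{enumerate}
\item[1.] $\gp{x_0}{x_k}\ge\min_i\gp{x_{i-1}}{x_i}-\lceil\log_2k\rceil$.
\item[2.] $2^{-\gp{x_0}{x_k}/2}\le2\sum_i2^{-\gp{x_{i-1}}{x_i}/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 follows from (\ref{hyp}) by halving the sequence. For part 2, let $Q$ be the sum. Choose $i$ so that the terms before the $i$-th add up to at most $Q/2$, and so do those after it. By induction, we get from $x_0$ to $x_k$ in at most three steps $(x,y)$, each with $2^{-\gp xy/2}\le Q$. Now apply part 1.
\end{proof}

\subsubsection*{Overlaps of balls}
We write $B=(z,R)$ for the closed ball with center $z$ and radius $R$, and regard points as balls of radius zero. For $B=(z,R)$ and $B'=(z',R')$ set
$$[B,B']=\tfrac12(R+R'-d(z,z')),\qquad\iota(B,B')=\min\{R,R',[B,B']\}.$$
These formulas make sense for all real radii. In a tree, $\iota(B,B')$ is the radius of the intersection.

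\begin{lemma}\label{balls}\mbox{}
\begin{enumerate}
\item[1.] A finite set of diameter $2r$ lies in a ball of radius $r+2$.
\item[2.] Two points of $B\cap B'$ are at distance at most $2\iota(B,B')+2$.
\item[3.] The union $B\cup B'$ lies in a ball of radius $R+R'-\iota(B,B')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c$ be the midpoint of a segment realizing the diameter. For $p$ in the set, the four-point inequality gives $d(p,c)+2r\le 2r+r+2$. This proves 1. For $p,q\in B\cap B'$ it gives $d(p,q)+d(z,z')\le R+R'+2$, and clearly $d(p,q)\le2\min\{R,R'\}$. This proves 2. For 3, take the larger ball if $d(z,z')\le|R-R'|$. Otherwise take a ball of radius $\frac12(R+R'+d(z,z'))$ centered at a suitable point of $[z,z']$.
\end{proof}

\subsubsection*{Depth}
Fix a base point $o$ and a level $t$. Put $D(x,y)=t-\gp xy$. The \emph{depth} of $B=(z,R)$ is
$$u(B)=[B,(o,t)]=\tfrac12(R+t-|z|).$$
By Lemma \ref{sequences}.1, the value of $D$ at the two ends of a sequence of $k$ steps exceeds its maximum on the steps by at most $\lceil\log_2k\rceil$. Expanding the definitions gives
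\begin{equation}\label{identity}
[B,B']=u(B)+u(B')-D(z,z').
\end{equation}
Taking for $B'$ a point $p\in B$, we find
\begin{equation}\label{inball}
D(z,p)\le u(B)+\tfrac12(t-|p|).
\end{equation}
Call $p$ \emph{outer} if $|p|\ge t$. If $B$ contains an outer point $p$, then
\begin{equation}\label{outer}
D(z,p)\le u(B)\le R.
\end{equation}
Call $B$ \emph{low} if $|z|+R\le t+2\Lambda$.

\subsubsection*{Strings of balls}
Suppose we are given at most $n$ families of balls. Distinct balls of one family are assumed to have equal radii, and centers at distance at least $5\Lambda$.

\begin{lemma}\label{string}
Let $p_0,\dots,p_k$ be outer points, with $k\geq 1$. Let $B_1,\dots,B_k$ be low balls from these families, with $p_{i-1},p_i\in B_i$. Then
$$D(p_0,p_k)\le\max_iu(B_i)+\kappa .$$
\end{lemma}
\begin{proof}
We use induction on $k$. If a ball is repeated we can shorten the string, so assume the balls are distinct. Let $s$ be the maximal depth. By (\ref{outer}), $D(p_{i-1},p_i)\le s+1$ for all $i$, which settles the case $k=1$. Call a ball \emph{large} if its radius exceeds $s-\kappa+1$. A ball of depth $s$ is large, again by (\ref{outer}).

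Suppose $B_i=(z,R)$ and $B_l=(z',R)$ are large balls of one family, with $i<l$. Going from $z$ to $z'$ through $p_i$ and $p_{l-1}$, and using the inductive hypothesis, we get $D(z,z')\le s+\kappa+2$. Both balls are low, so
$$d(z,z')=|z|+|z'|-2t+2D(z,z')\le4\Lambda-2R+2(s+\kappa+2)<4\Lambda+4\kappa+2\le5\Lambda.$$
This is impossible. Hence there are at most $n$ large balls.

A maximal run of balls that are not large is a shorter string, with depths at most $s-\kappa+1$. By induction, its two ends satisfy $D\le s+1$. So we can go from $p_0$ to $p_k$ in at most $2n+1$ steps with $D\le s+1$, and the lemma follows from the definition of $\kappa$.
\end{proof}

\section{Blocks}

Let $M\subset\K[E]$ be a submodule whose least number of generators is $m\le n$. The \emph{radius} $\rad\sigma$ of a non-zero chain is half the diameter of its support in $X$.

Choose generators $\xi_1,\dots,\xi_m$ for which the sum of the radii $r_i=\rad\xi_i$ is within $1$ of its infimum over generating $m$-tuples. Any of them may be replaced by a $G$-translate. They have the following property.
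\begin{itemize}
\item[$(\star)$] If $\xi$ is the sum of a non-zero scalar multiple of $\xi_i$ and an element of the submodule spanned by the other generators, then $\xi\ne0$ and $\rad\xi\ge r_i-1$.
\end{itemize}
Indeed, replacing $\xi_i$ by $\xi$ gives another generating tuple.

\subsection{Merging generators}

\begin{proposition}\label{blocks}
After translating the generators, we can find a partition $\{1,\dots,m\}=I_1\sqcup\dots\sqcup I_J$ and balls $B_j=(z_j,R_j)$ with the following properties, where $a_j=\min_{i\in I_j}r_i$ and $x_j=R_j-a_j$.
\begin{enumerate}
\item[1.] For $i\in I_j$, the chain $\xi_i$ is supported in $B_j$.
\item[2.] $a_1\le\dots\le a_J$, and $0\le x_j\le|I_j|(\Delta+2)-\Delta$.
\item[3.] For $g\in G$ we have $\iota(B_j,gB_i)\le a_j-\Delta$ if $i<j$, and also if $i=j$ and $g\ne1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Start with the partition into singletons, and with balls of radius $r_i+2$ from Lemma \ref{balls}.1. After reordering, properties 1 and 2 hold.

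Suppose 3 fails for some $i<j$ and $g$. Translate the generators indexed by $I_i$ by $g$, and unite $I_i$ with $I_j$. By Lemma \ref{balls}.3, the set $B_j\cup gB_i$ lies in a ball of radius less than $R_i+R_j-a_j+\Delta$, which we assign to the new part. For this part $a=a_i$ and $x<x_i+x_j+\Delta$. So 1 and 2 hold again after reordering. The number of parts has dropped, so the process stops.

Finally, for $g\neq1$ we have $[B_j,gB_j]\le R_j-\rho/2\le a_j+\Lambda-\Delta-\frac52\Lambda<a_j-\Delta$.
\end{proof}

A \emph{block} of \emph{type} $j$ is a pair $\alpha=(g,j)$ with $g\in G$. It has a ball $B_\alpha=gB_j=(z_\alpha,R_\alpha)$, an enlarged ball
$$B^+_\alpha=(z_\alpha,R_\alpha+5),$$
and numbers $a_\alpha=a_j$, $x_\alpha=x_j$. Note that $x_\alpha\le\Lambda-\Delta$. The enlarged balls form at most $n$ families, to which Lemma \ref{string} applies.

Let $V_\alpha$ be the $\K$-span of the chains $g\xi_i$ with $i\in I_j$. By $(\star)$ it has dimension $|I_j|$. Let $M_j$ be the sum of the $V_\alpha$ over all blocks of type at most $j$. These are submodules, with $M_0=0$ and $M_J=M$.

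\subsection{Local chains}
Let $\alpha$ have type $j$. A chain is \emph{local at $\alpha$} if it is supported in $B_\alpha^+$ and lies in $\xi+M_{j-1}$ for some non-zero $\xi\in V_\alpha$. By $(\star)$, such a coset does not contain $0$, and all its elements have radius at least $a_\alpha-1$. So Lemma \ref{balls}.2 shows that if a chain local at $\alpha$ is supported in a ball $B$, then
\begin{equation}\label{fat}
\iota(B_\alpha^+,B)\ge a_\alpha-2.
\end{equation}
For $B=(o,h)$, this implies
\begin{equation}\label{height}
|z_\alpha|+R_\alpha+5\le h+2x_\alpha+14.
\end{equation}

\subsection{Radial orders}
Given $o$ and $t$, put $t_e=t+\lfloor|e|-t\rfloor$, so that $t_e\le|e|<t_e+1$. A \emph{radial order} is a well-ordering $\prec$ of $E$ in which $e\prec e'$ whenever $t_e<t_{e'}$. We take $t=0$ unless we say otherwise. The \emph{top} of a non-zero chain is the largest edge of its support. Each of the following sets is round with center $o$ and level $t_e$:
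\begin{itemize}
\item the initial segment $E_e=\{e':e'\preceq e\}$;
\item $A\cup E_e$, if $A$ is round with center $o$ and level $t$, and $e\notin A$;
\item $A\cap E_e$, if $A$ is the set of edges in a ball centered at $o$, and $e\in A$.
\end{itemize}

\section{Proof of Theorem \ref{introbasis}}

\subsection{Restatement}
In the language of blocks, we prove the following more precise result. Its case $j=J$ contains Theorem \ref{introbasis}, with the basis $\xi_1,\dots,\xi_m$ and the balls $B_\alpha^+$.

\begin{theorem}\label{basis}
Let $0\le j\le J$.
\begin{enumerate}
\item[1.] $M_j$ is the direct sum of the spaces $V_\alpha$, over the blocks of type at most $j$.
\item[2.] An element of $M_j$ supported in a round set $A$ is a finite sum of chains, each supported in $A$ and local at a block of type at most $j$.
\item[3.] There is a constant $C_j$ such that an element of $M_j$ supported on a path of length $\ell$ has non-zero components in at most $C_j(\ell+1)$ blocks.
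\end{enumerate}
\end{theorem}

The case $j=0$ is trivial. From now on we fix $j\ge1$ and assume the theorem for $j-1$.

\subsection{One block}
The main step shows that a chain can be pushed into a round set without moving far from its block.

\begin{lemma}\label{localize}
Let $\alpha$ have type $j$, let $0\ne\xi\in V_\alpha$, and let $A$ be round with center $o$ and level $t$. Suppose $\xi+M_{j-1}$ contains a chain supported in $A$. Then it contains a chain supported in both $A$ and $B_\alpha^+$, and $u(B_\alpha)\ge a_\alpha-6$.
\end{lemma}
\begin{proof}
Put $u=u(B_\alpha)$. We first assume that $u\ge a_\alpha-6$, and construct the chain. We may suppose that $\xi$ is not supported in $A$. Edges outside $A$ are outer, so $h=|z_\alpha|+R_\alpha$ is at least $t$. Also
$$h=t+2(R_\alpha-u)\le t+2x_\alpha+12.$$

Choose $\sigma\in M_{j-1}$ with $\xi-\sigma$ supported in $A$. Then $\sigma$ is supported in the round set $\{|e|\le h+1\}$. By induction $\sigma=\sum_k\sigma_k$, where $\sigma_k$ is supported in this set and is local at a block $\beta_k$ of type less than $j$. For $\beta=\beta_k$, inequality (\ref{height}) gives
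$$|z_\beta|+R_\beta+5\le t+2x_\alpha+2x_\beta+27\le t+2\Lambda,$$
since $x_\alpha+x_\beta\le\Lambda-2\Delta$. So all the balls $B^+_{\beta_k}$ are low.

Say that $\sigma_k$ is \emph{attached} if there are edges $p_0,\dots,p_{s-1}$ outside $A$ and indices $k_1,\dots,k_s=k$ with
$$p_0\in\supp\xi\cap\supp\sigma_{k_1},\qquad p_i\in\supp\sigma_{k_i}\cap\supp\sigma_{k_{i+1}}\quad(0<i<s).$$
Let $\xi'$ be $\xi$ minus the sum of the attached summands. An edge of $\supp\xi'$ outside $A$ would lie in the support of $\xi$ or of an attached summand. Since $\xi-\sigma$ vanishes on that edge, it would also lie in the support of an unattached summand, which is absurd. So $\xi'$ is supported in $A$. It remains to show that it is supported in $B_\alpha^+$.

\smallskip
\emph{Attached blocks are shallow.} Let $\sigma_k$ be attached as above, and put $\beta=\beta_k$, $p=p_{s-1}$ and $w=u(B_\beta^+)$. We show by induction on $s$ that
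\begin{equation}\label{shallow}
w\le u-\kappa .
\end{equation}
Either $p=p_0$, or the inductive hypothesis and Lemma \ref{string} give $D(p_0,p)\le u$. By (\ref{outer}), $D(z_\alpha,p_0)\le u$ and $D(p,z_\beta)\le w$. Hence $D(z_\alpha,z_\beta)\le\max\{u,w\}+2$. Now (\ref{identity}), with the bounds $R_\alpha\ge u$ and $R_\beta+5\ge w$ from (\ref{outer}), gives
$$\iota(B_\alpha,B_\beta^+)\ge\min\{u,w\}-2.$$
On the other hand, by Proposition \ref{blocks}.3,
$$\iota(B_\alpha,B_\beta^+)\le a_\alpha-\Delta+5\le u-\kappa-2.$$
So $\min\{u,w\}\le u-\kappa$, which proves (\ref{shallow}).

\smallskip
\emph{The support of $\xi'$.} Keep this notation, and let $q\in A\cap\supp\sigma_k$. Put $y=\frac12(t-|q|)$, so that $y\ge-\frac12$. By (\ref{inball}), $D(z_\beta,q)\le w+y$. The sequence $z_\alpha,p_0,p,z_\beta,q$ therefore has at most four steps, each with $D\le u+y+\frac12$. So $D(z_\alpha,q)\le u+y+\frac52$, and (\ref{identity}) yields
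$$\tfrac12(R_\alpha-d(z_\alpha,q))=u+y-D(z_\alpha,q)\ge-\tfrac52 .$$
Thus $q\in B_\alpha^+$. Since $\xi$ is supported in $B_\alpha$, the chain $\xi'$ is as required.

\smallskip
Finally, suppose $u<a_\alpha-6$. Let $t'>t$ be the level at which $B_\alpha$ has depth exactly $a_\alpha-6$. The set $\{|e|\le t'+1\}$ is round of level $t'$ and contains $A$. By the case just treated, it supports a chain local at $\alpha$. But $[B_\alpha^+,(o,t'+1)]=a_\alpha-3$, contrary to (\ref{fat}).
\end{proof}

\subsection{Several blocks}
Next we show that blocks of the same type cannot cancel one another.

\begin{lemma}\label{separate}
Let $\sigma=\sum_\alpha\xi_\alpha+\sigma'$, where $\alpha$ runs over finitely many distinct blocks of type $j$, $0\ne\xi_\alpha\in V_\alpha$, and $\sigma'\in M_{j-1}$. If $\sigma$ is supported in a round set $A$, then each coset $\xi_\alpha+M_{j-1}$ contains a chain supported in $A$.
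\end{lemma}
\begin{proof}
Use a radial order defined by the center and level of $A$. Suppose some of the cosets contain no chain supported in $A$. For each such $\alpha$, let $e_\alpha\notin A$ be the least edge for which the coset contains a chain supported in $A\cup E_{e_\alpha}$. Let $e$ be the largest of the $e_\alpha$.

Suppose $e=e_\alpha$ for only one $\alpha$. Subtracting from $\sigma$ suitable representatives of the other cosets, we get an element of $\xi_\alpha+M_{j-1}$ supported in $A\cup\{e':e'\prec e\}$. This contradicts the choice of $e_\alpha$. So $e=e_\alpha=e_{\alpha'}$ for two distinct blocks.

Apply Lemma \ref{localize} to each of them, with the round set $A\cup E_e$. By minimality, both resulting chains involve $e$. So $e\in B_\alpha^+\cap B_{\alpha'}^+$. At level $t_e$ the edge $e$ is outer, and the same lemma shows that the two enlarged balls have depths $w,w'\ge a_j-\frac72$. By (\ref{outer}), $D(z_\alpha,z_{\alpha'})\le\max\{w,w'\}+1$. So (\ref{identity}) gives
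$$a_j-\tfrac92\le[B_\alpha^+,B_{\alpha'}^+]\le R_j+5-\tfrac12\rho\le a_j+5-\tfrac32\Lambda.$$
This is impossible, as $\Lambda\ge18$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}, parts 1 and 2]
The empty set is round, of level $-2$. Apply Lemma \ref{separate} to $\sigma=0$ and $A=\emptyset$. No coset $\xi_\alpha+M_{j-1}$ with $\xi_\alpha\neq0$ contains $0$, so the spaces $V_\alpha$ of type $j$ are independent modulo $M_{j-1}$. This proves 1.

Now let $\sigma\in M_j$ be supported in a round set $A$. By Lemmas \ref{separate} and \ref{localize}, each non-zero component of type $j$ is congruent modulo $M_{j-1}$ to a local chain supported in $A$. Subtract these chains from $\sigma$. What remains lies in $M_{j-1}$ and is supported in $A$, so 2 follows by induction.
\end{proof}

\subsection{Counting blocks}
We first show that, seen from any base point, a block of top type has part of the support behind it.

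\begin{lemma}\label{shadow}
Suppose $\sigma\in M_j$ has a non-zero component in a block $\alpha$ of type $j$. For every base point $o$, there is $p\in\supp\sigma$ with $\gp p{z_\alpha}\ge|z_\alpha|-2\Lambda$.
\end{lemma}
\begin{proof}
Take a radial order centered at $o$, so that $t_e=\lfloor|e|\rfloor$. Suppose $e$ is the top of an element of $M_j$. By part 2, applied to $E_e$, it is the top of a chain $\sigma_e$ which is local at a block $\beta(e)$ of type at most $j$. By (\ref{height}), the block $\beta=\beta(e)$ satisfies
\begin{equation}\label{lowagain}
|z_\beta|+R_\beta+5\le t_e+2x_\beta+15.
\end{equation}
In particular $B_\beta^+$ is low at level $t_e$.

Cancel the top $e$ of $\sigma$ by a multiple of $\sigma_e$, and repeat. Since $\prec$ is a well-ordering, this expresses $\sigma$ as a linear combination of chains $\sigma_e$. By part 1, one of the edges used has $\beta(e)=\alpha$. By construction there is a sequence
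$$p=e_0\succ e_1\succ\dots\succ e_k=e,\qquad p\in\supp\sigma,\quad e_{i+1}\in\supp\sigma_{e_i}.$$

Let $R^*$ be the largest radius of an enlarged ball of type at most $j$. Let $\tau_0>\dots>\tau_s$ be the integers occurring among the $t_{e_i}$. Let $f_\nu$ and $f'_\nu$ be the first and last terms of the sequence with $t_{e_i}=\tau_\nu$. Lemma \ref{string} at level $\tau_\nu$, with (\ref{outer}), gives
$$\gp{f_\nu}{f'_\nu}\ge\tau_\nu-R^*-\kappa .$$
The edges $f'_\nu$ and $f_{\nu+1}$ lie in a common ball of radius at most $R^*$, so $\gp{f'_\nu}{f_{\nu+1}}\ge\tau_{\nu+1}-R^*$. Since $\tau_\nu\ge\tau_{\nu+1}+1$, inequality (\ref{hyp}) gives $\gp{f_\nu}{f_{\nu+1}}\ge\tau_{\nu+1}-R^*-\kappa$. For the same reason, induction on $\nu$ gives
$$\gp p{f_\nu}\ge\tau_\nu-R^*-\kappa-1 .$$
We also have $f'_s=e$ and $\gp e{z_\alpha}\ge|e|-d(e,z_\alpha)\ge\tau_s-R^*$. Two more applications of (\ref{hyp}) yield $\gp p{z_\alpha}\ge\tau_s-R^*-\kappa-2$.

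Write $R^*=R_i+5$ with $i\le j$. As $a_i\le a_j$, we have $R_i-R_j\le x_i-x_j$. So (\ref{lowagain}) for $\beta=\alpha$ shows that
$$|z_\alpha|-\gp p{z_\alpha}\le x_i+x_j+\kappa+17\le2\Lambda.\qedhere$$
\end{proof}

\begin{lemma}\label{count}
Let $\sigma\in M_j$ be supported on a path $c$ of length $\ell$. Let $\mathcal A$ be the set of blocks of type $j$ in which $\sigma$ has a non-zero component. Then
$$\sum_{\alpha\in\mathcal A}\bigl(1+d(z_\alpha,c)\bigr)\le C'(\ell+1),$$
where $C'$ depends only on $n$.
\end{lemma}
\begin{proof}
Cut $c$ into $\lceil\ell\rceil$ pieces of length at most $1$, with endpoints $p_0,p_1,\dots$, and take $o=p_0$. Put $\theta_\alpha=|z_\alpha|-2\Lambda-1$. By Lemma \ref{shadow}, each $\alpha\in\mathcal A$ satisfies $\gp{p_i}{z_\alpha}\ge\theta_\alpha$ for some $i$. Since $\rho>4\Lambda+6$, at most one block has $\theta_\alpha\le2$. It contributes at most $2\Lambda+4$ to the sum, and we set it aside.

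For the other blocks, define
$$P_\alpha=\{\nu:\gp{p_\nu}{z_\alpha}\ge\theta_\alpha-2\},\qquad y_{\alpha\nu}=|p_\nu|-\theta_\alpha+2.$$
For $\nu\in P_\alpha$ we have $y_{\alpha\nu}\ge0$ and $d(z_\alpha,p_\nu)\le y_{\alpha\nu}+2\Lambda+3$.

As $0\notin P_\alpha$, there is a last index $i'<i$ outside $P_\alpha$. By (\ref{hyp}), $\gp{p_{i'}}{p_i}<\theta_\alpha-1$. Also $\gp{p_{\nu-1}}{p_\nu}\ge|p_\nu|-1=y_{\alpha\nu}+\theta_\alpha-3$. Lemma \ref{sequences}.2, applied to $p_{i'},\dots,p_i$, now gives $1\le4\sum_{\nu\in P_\alpha}2^{-y_{\alpha\nu}/2}$. Therefore
\begin{equation}\label{weights}
1+d(z_\alpha,c)\le4\sum_{\nu\in P_\alpha}(y_{\alpha\nu}+2\Lambda+4)\,2^{-y_{\alpha\nu}/2}.
\end{equation}

Fix $\nu$, and suppose $\nu\in P_\alpha\cap P_{\alpha'}$ with $\alpha\ne\alpha'$. Then $\gp{z_\alpha}{z_{\alpha'}}\ge\min\{\theta_\alpha,\theta_{\alpha'}\}-3$, so
$$5\Lambda\le d(z_\alpha,z_{\alpha'})\le|\theta_\alpha-\theta_{\alpha'}|+4\Lambda+8.$$
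Hence the numbers $y_{\alpha\nu}$, for the blocks with $\nu\in P_\alpha$, differ pairwise by at least $1$. When we sum (\ref{weights}) over $\alpha$, each $\nu$ thus contributes at most $4\sum_{k\ge0}(k+2\Lambda+5)2^{-k/2}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}, part 3]
Let $\sigma$, $c$ and $\mathcal A$ be as in Lemma \ref{count}, so that $|\mathcal A|\le C'(\ell+1)$. Let $\sigma'\in M_{j-1}$ be obtained from $\sigma$ by removing its components of type $j$.

The supports of the generators $\xi_i$ with $i\in I_j$ lie on a fixed closed path through $z_j$. For each $\alpha\in\mathcal A$, add to $c$ a detour that goes to $z_\alpha$, runs around the corresponding translate of this closed path, and returns. The new path carries $\sigma'$. By Lemma \ref{count} its length is at most a constant times $\ell+1$. The inductive hypothesis for $\sigma'$ finishes the proof.
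\end{proof}

\section{Applications}

\subsection{From cycles to relators}
We prove a statement about graphs that need not be connected. A \emph{circle} is an embedded closed edge path.

\begin{theorem}\label{graph}
Let $G$ satisfy $\mathcal H_n$ and act freely on a graph $\Gamma$. Suppose the least number of generators of the $\K[G]$-module $H_1(\Gamma;\K)$ is $m\le n$. Then there are $m$ circles in $\Gamma$ such that attaching discs along all their translates makes every component contractible.
\end{theorem}

Orient $\Gamma$ equivariantly, let $E$ be its set of edges, and choose any equivariant map $E\to X$. We apply Theorem \ref{basis} to the module of cycles $M=H_1(\Gamma;\K)\subset\K[E]$. One fact about graphs is essential: \emph{every edge in the support of a cycle lies on a circle contained in that support.} Indeed, a cycle vanishes on any edge that separates its support.

\begin{lemma}\label{cyclesinblock}
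Let $\alpha$ have type $j$, and let $U$ be the space of cycles supported in $B_\alpha^+$. Then $U=V_\alpha\oplus(U\cap M_{j-1})$.
\end{lemma}
\begin{proof}
The edges in $B_\alpha^+$ form a round set. By Theorem \ref{basis}.2 for $M_J$, an element of $U$ is a sum of chains that are supported in $B_\alpha^+$ and local at various blocks $\beta$. If $\beta\ne\alpha$ had type at least $j$, Proposition \ref{blocks}.3 would give
$$\iota(B_\beta^+,B_\alpha^+)\le a_\beta-\Delta+5<a_\beta-2,$$
contrary to (\ref{fat}). So $U\subset V_\alpha+M_{j-1}$. Since $V_\alpha\subset U$ and $V_\alpha\cap M_{j-1}=0$, the lemma follows.
\end{proof}

Given a radial order and a set $A\subset E$, a \emph{pivot} of $A$ is the top of a non-zero cycle supported in $A$.

\begin{lemma}\label{contract}
Let $Y$ be a complex containing $\Gamma$. Suppose every pivot of $A$ is the top of a circle in $A$ that is null-homotopic in $Y$. Then every closed path in $A$ is null-homotopic in $Y$.
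\end{lemma}
\begin{proof}
A closed path is homotopic in its image to a product of conjugates of circles. So if the lemma fails, some circle in $A$ is essential in $Y$. Choose one whose top $e$ is least. Replace $e$ by the complementary arc of a null-homotopic circle in $A$ with top $e$. We get an essential closed path in $A$ all of whose edges precede $e$. Its image contains an essential circle, which contradicts the choice of $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graph}]
\emph{Choosing the circles.} Let $\alpha=(1,j)$. Let $A$ be the set of edges in $B_\alpha^+$, let $U$ be its space of cycles, and take a radial order centered at $z_\alpha$. Call a pivot of $A$ \emph{old} if it is the top of an element of $U\cap M_{j-1}$, and \emph{new} otherwise. For each new pivot $e$, choose a circle $\gamma_e$ in $A$ with top $e$.

A non-trivial linear combination of the $\gamma_e$ has a new pivot as its top, so it does not lie in $M_{j-1}$. Repeatedly cancelling tops shows that the $\gamma_e$ span $U$ modulo $U\cap M_{j-1}$. By Lemma \ref{cyclesinblock}, they give a basis of $(V_\alpha+M_{j-1})/M_{j-1}$. So there are exactly $|I_j|$ of them.

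Doing this for each $j$, we get $m$ circles. By Theorem \ref{basis}.1, their translates form a $\K$-basis of $M$. Let $Y_j$ be obtained from $\Gamma$ by attaching discs along the translates of the circles of type at most $j$, and put $Y=Y_J$.

\smallskip
\emph{Loops in a block.} We claim that if $\alpha$ has type $j$, then every closed path whose edges lie in $B_\alpha^+$ is null-homotopic in $Y_j$. We argue by induction on $j$, and by equivariance we may take $\alpha=(1,j)$. Let us check the hypothesis of Lemma \ref{contract}.

For a new pivot $e$, the circle $\gamma_e$ bounds a disc. An old pivot $e$ is the top of an element of $M_{j-1}$ supported in the round set $A\cap E_e$. By Theorem \ref{basis}.2, $e$ is in the support of a cycle supported both in $A\cap E_e$ and in $B_\beta^+$, for some block $\beta$ of type less than $j$. This support contains a circle through $e$. That circle has top $e$, and it is null-homotopic in $Y_{j-1}$ by induction. The claim follows.

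\smallskip
\emph{All loops.} Now take $A=E$, with any radial order. By Theorem \ref{basis}.2 for the round sets $E_e$, every pivot is the top of a circle lying in some $B_\beta^+$. By the claim and Lemma \ref{contract}, the components of $Y$ are simply connected.

The boundaries of the $2$-cells of $Y$ are linearly independent over $\K$. A non-zero integral $2$-cycle, divided by the greatest common divisor of its coefficients, would give a non-zero $2$-cycle over $\K$. So $H_2(Y;\Z)=0$, and the components of $Y$ are contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.1]
Apply Theorem \ref{graph} to the Cayley graph $\Gamma$ of $(G,S)$, for which $H_1(\Gamma;\K)=\K\otimes N^{ab}$. The group $G$ acts freely on the contractible complex $Y$. The quotient has one vertex, one edge for each element of $S$, and $m$ cells of dimension two.
\end{proof}

\subsection{Hyperbolicity}
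We use the following homological form of Gromov's criterion. Here $|\sigma|_0$ is the number of cells in the support of a chain.

\begin{proposition}[{Kielak--Kropholler \cite[Proposition 4.1]{kk}}]\label{criterion}
Let $G$ act freely and cocompactly on a simply connected $2$-complex. Suppose there is a constant $C$ such that every $1$-cycle $\sigma$ with coefficients in $\mathbb F_2$ bounds a $2$-chain $\tau$ with $|\tau|_0\le C|\sigma|_0$. Then $G$ is word hyperbolic.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}.2]
Let $Y$ be the contractible complex from part 1. The module $M=H_1(\Gamma;\mathbb F_2)$ is generated by the boundaries of its $m$ orbits of $2$-cells, so Theorem \ref{introbasis} applies to it. Fix $o\in X$, send each edge $(g,gs)$ to $go$, and let $L=\max_{s\in S}d(o,so)$. The edges of an edge path of length $\ell$ are then mapped into a path of length at most $L\ell$ in $X$.

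By Theorem \ref{introbasis}.2, a circle of length $\ell$ is a sum of at most $C(L\ell+1)$ translates of finitely many fixed cycles. Each of those cycles bounds a fixed $2$-chain. So the circle bounds a $2$-chain with $O(\ell)$ cells. Every cycle over $\mathbb F_2$ is a sum of edge-disjoint circles, so Proposition \ref{criterion} applies.
\end{proof}

Corollary \ref{egcor} follows. For its second assertion, note that a presentation with finitely many relators of a finitely generated group has finitely many generators, since the generators absent from the relators generate a free factor.

\subsection{Magnus subgroups}

\begin{proof}[Proof of Theorem \ref{main}.3]
Let $H=\langle T\rangle$, and let $\Gamma_T\subset\Gamma$ consist of all vertices and the edges labelled by $T$. Put $M=H_1(\Gamma;\K)$. Let $\pi:\K[E]\to\K[E]$ be the module map that erases the edges of $\Gamma_T$ and fixes the others.

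The submodule $\pi(M)$ has $m$ generators, so it is free. Hence the kernel $H_1(\Gamma_T;\K)$ of $\pi|_M$ is a direct summand of $M$, and it too has $m$ generators. Apply Theorem \ref{graph} to $\Gamma_T$. The component of the identity is a contractible complex with stabilizer $H$, and its quotient by $H$ is the required presentation complex.

Now let $S$ be finite. Take $1\neq h\in H$, and let $q$ be a geodesic of length $\ell$ from $1$ to $h$ in $\Gamma$, regarded as a chain. If $q'$ is any path from $1$ to $h$ in $\Gamma_T$, then $\pi(q)=\pi(q-q')$ lies in $\pi(M)$. It is supported on a path of length at most $L\ell$ in $X$.

Apply Theorem \ref{introbasis}.2 to $\pi(M)$, and fix lifts to $M$ of its basis elements. We obtain a cycle $\sigma\in M$ with $\pi(\sigma)=\pi(q)$ and $|\sigma|_0=O(\ell)$. The chain $q-\sigma$ lies in $\Gamma_T$, has boundary $h-1$, and involves $O(\ell)$ edges. So its support contains a path from $1$ to $h$, and $h$ has length $O(\ell)$ in the generators $T$. Thus $H$ is undistorted in the hyperbolic group $G$, hence quasiconvex \cite[III.$\Gamma$.3.6]{bh}.
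\end{proof}

\subsection{Complexes with few $2$-cells}

\begin{proof}[Proof of Theorem \ref{d2}]
Collapse a maximal tree, so that the $2$-skeleton of $W$ is a presentation complex with at most $n$ relators. Theorem \ref{main} provides an aspherical $2$-complex $Y$ for $G$ with the same $1$-skeleton. Let $C_*$ be the cellular chain complex of $\widetilde W$.

The module $\partial C_2=N^{ab}$ is free, because $Y$ is aspherical. So $\ker\partial_2$ is a direct summand of $C_2$. The vanishing of $H^3(W;C_3)$ gives a left inverse to $\partial_3$. Therefore $H_3(\widetilde W)=0$, and $\pi_2(W)=\ker\partial_2/\partial C_3$ is isomorphic to a direct summand of $C_2$. It is a projective module with $n$ generators, so it is free by Theorem \ref{adtheorem}.

Extend the identity of the $1$-skeleton to a map $Y\to W$, and add one sphere for each element of a basis of $\pi_2(W)$. The resulting map $Y\vee S^2\vee\dots\vee S^2\to W$ is an isomorphism on $\pi_1$ and on the homology of universal covers. By Whitehead's theorem it is a homotopy equivalence.
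\end{proof}

One-relator groups with negative immersions are also coherent \cite{lw} and virtually special \cite{hierarchies}. Our methods do not establish either property for several relators.

\begin{question}
Is every finitely generated $n$-relator group satisfying $\mathcal H_n$ coherent? Is it virtually special?
\end{question}

\end{document}
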